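\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\x{\vec{x}}
\newcommand\y{\vec{y}}
\newcommand\p{\vec{p}}
\newcommand\q{\vec{q}}
\newcommand\wX{\widetilde{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{MainThm}{Theorem \ref{T:Main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Multisections of tori by collapsing]{Efficient multisections of odd-dimensional tori by collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kindred gave an explicit symmetric decomposition of each torus $T^n$, $n=2k-1$, into $k$ unions of cubes, and proved that it is a multisection in the sense of Rubinstein--Tillmann, with every piece of genus $n$. We give a short proof of this theorem, for the same decomposition. One rule for pairing cells collapses every intersection of pieces to a complex of the required dimension. After a PL change of coordinates, the pieces are the regions where one of $k$ explicit functions is largest, and this shows that the intersections are manifolds.
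\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A Heegaard splitting cuts a closed orientable 3-manifold\footnote{We work in the piecewise-linear (PL) category; see \cite{rs}. An {\bf $h$-handlebody} is a compact manifold built from handles of index at most $h$.} into two 1-handlebodies, and a trisection, as introduced by Gay--Kirby \cite{gk}, cuts a closed orientable 4-manifold into three. Rubinstein--Tillmann \cite{rt} found analogous decompositions in every dimension. We need only the odd-dimensional case. Given sets $X_i$ indexed by $\Z_k$ and a nonempty subset $I\subset\Z_k$, write $X_I=\bigcap_{i\in I}X_i$.

\begin{definition}\label{D:Multi}
Let $X$ be a closed, connected, orientable manifold of dimension $n=2k-1$. A decomposition $X=\bigcup_{i\in\Z_k}X_i$ into pieces with disjoint interiors is a {\bf multisection} if:
\begin{itemize}
\item every $X_I$ is a nonempty, connected, orientable submanifold of dimension $n+1-|I|$;
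\item $X_I$ is an $|I|$-handlebody whenever $I\neq\Z_k$; and
\item $X_{\Z_k}$ is closed.
\end{itemize}
\end{definition}

Each piece is then a boundary connected sum of copies of $S^1\times D^{n-1}$, and the number of copies is its {\bf genus}. Kindred showed that this genus is at least the rank of $\pi_1(X)$ \cite[\S2.3]{k}. A multisection is {\bf efficient} when equality holds for every piece. In the following statement, $\langle U\rangle$ is the union of the images of $U$ under all permutations of the coordinates.

\begin{MainThm}[Kindred \cite{k}]
Let $n=2k-1$. The sets
\begin{equation}\label{E:X}
X_0=\left\langle[0,1]^2\times\cdots\times[0,k-1]^2\times[0,k]\right\rangle,\qquad X_i=X_0+(i,\dots,i),\quad i\in\Z_k,
\end{equation}
form an efficient multisection of $T^n=(\R/k\Z)^n$. Each piece is invariant under $S_n$, and translation by $(1,\dots,1)$ permutes the pieces cyclically.
\end{MainThm}

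The only earlier proof that we know is the original one. It derives a closed formula for $X_I$, cuts $X_I$ into products of star-shaped balls indexed by five parameters, orders these, and checks case by case that each attaches as a handle \cite[\S\S4--7]{k}. The general existence theorems of Rubinstein--Tillmann, and the recent ones of Courte--Moussard--Ren--Zhou \cite{cmrz} and Sadykov \cite{s} for related decompositions, bound the indices of the handles but do not prescribe the genus or the pieces.

Our proof needs neither a formula for $X_I$ nor any explicit handles. It treats two questions separately: whether $X_I$ collapses to dimension $|I|$, and whether $X_I$ is a manifold. Each has one argument, valid for all $I$. No result of \cite{k} is assumed, and the only outside input is textbook PL topology.

The techniques have well-known sources. Our pairing of cells is a gradient in the sense of Forman's discrete Morse theory \cite{f}. The functions $f_i$ of \S\ref{S:Levels} interpolate the levels used to prove the cycle lemma of Dvoretzky--Motzkin \cite{dm}, in the coprime form found in Armstrong--Loehr--Warrington \cite[\S3]{alw}; the unit cubes of $X_0$ correspond to their $(n,k)$-parking functions. Rubinstein--Tillmann also define pieces by asking which of several functions is largest, and the observation that spines of small dimension force connectedness is theirs \cite{rt}.

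The paper is arranged as follows.
\begin{itemize}
\item \S\ref{S:Spines} gives a criterion for recognizing a multisection.
\item \S\ref{S:Example} sets notation and illustrates the pairing in $T^5$.
\item \S\ref{S:Comb} collapses each $X_I$ and shows that the pieces cover $T^n$.
\item \S\ref{S:Top} shows that each $X_I$ is a manifold and deduces Theorem \ref{T:Main}.
\end{itemize}

\section{Multisections and their spines}\label{S:Spines}

This section records two general facts. The first is standard (see, e.g., \cite[\S2]{s}), and the second is essentially in \cite{rt}.

\begin{prop}\label{P:Handles}
A compact manifold $N$ which collapses to a subpolyhedron $P$ of dimension at most $h$ is an $h$-handlebody.
\end{prop}

\begin{proof}
After attaching an external collar to $N$, we may assume that $P\subset\operatorname{int}N$. Then $N$ is a regular neighborhood of $P$ in the double of $N$ \cite[Corollary 3.30]{rs}. By uniqueness \cite[Theorem 3.24]{rs}, it is PL homeomorphic to a second derived neighborhood of $P$, which has one $r$-handle for each $r$-simplex of $P$ \cite[Chapter 6]{rs}.
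\end{proof}

\begin{prop}\label{P:Criterion}
Let $X$ be a closed, connected, orientable manifold of dimension $n=2k-1\geq3$, covered by nonempty, compact, connected sets $X_i$, $i\in\Z_k$, with disjoint interiors. Suppose that every $X_I$
\begin{enumerate}
\item is a submanifold of dimension $n+1-|I|$, possibly empty or disconnected, with boundary $\bigcup_{i\notin I}X_{I\cup\{i\}}$, and
\item collapses to a subpolyhedron of dimension at most $|I|$.
\end{enumerate}
Then $X=\bigcup_{i\in\Z_k}X_i$ is a multisection.
\end{prop}

\begin{proof}
Each $X_I$ is an $|I|$-handlebody by Proposition \ref{P:Handles}, and $Z=X_{\Z_k}$ is closed by (1). Orientability passes from $X$ to $X_i$, and from $X_I$ to $X_{I\cup\{i\}}\subset\partial X_I$.

We show by downward induction on $|I|$ that {\it each component $N$ of $X_I$ contains exactly one component of $Z$}. This is clear for $I=\Z_k$. Otherwise $\dim N=2k-|I|\geq|I|+2$. Turned upside down, $N$ is therefore built from a collar of $\partial N$ with handles of index at least 2, so $\partial N$ is nonempty and connected. By (1), $\partial N$ is a finite union of components of the sets $X_{I\cup\{i\}}$, $i\notin I$, and each of these contains exactly one component of $Z$. Two of them which meet share a component of some $X_{I\cup\{i,i'\}}$, and hence contain the same component of $Z$. As $\partial N$ is connected, they all contain the same one. Since $Z\cap N\subset\partial N$, the induction is complete.

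Taking $N=X_0$ shows that $Z$ has exactly one component. Hence so does each $X_I\supset Z$.
\end{proof}

\section{A motivating example}\label{S:Example}

\subsection{Notation}

Until \S\ref{S:Proof}, fix $k\geq2$ and $n=2k-1$, and define $X_i$ by (\ref{E:X}).

\begin{notation}\label{N:Cells}
Divide $\R/k\Z$ into the {\bf vertices} $\{c\}$ and the open {\bf edges} $(c-1,c)$, $c\in\Z_k$. A {\bf cell} of $T^n$ is a product of $n$ {\bf factors}, each a vertex or an edge. Define the cells of $\R^n$ in the same way, and let $\wX_i\subset\R^n$ be the preimage of $X_i$.
\end{notation}

The closure of a cell is an embedded cube. Each $X_i$ is a union of closed $n$-cubes, so each $X_I$ is a subcomplex. Membership is decided by counting coordinates (compare \cite[\S6.1]{k}):

\begin{obs}\label{O:Count}
A point of $T^n$ lies in $X_i$ if and only if, for each $s=1,\dots,k-1$, at least $2s$ of its coordinates lie in the closed arc $[i,i+s]$.
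\end{obs}

\begin{proof}
We may take $i=0$. The condition is necessary because the first $2s$ intervals of the box in (\ref{E:X}) lie in $[0,s]$. If it holds, represent the coordinates in $[0,k)$ and sort them in increasing order; the resulting point lies in that box.
\end{proof}

\subsection{The trisection of $T^5$}

Take $k=3$ and $I=\{0,1\}$. A point lies in $X_I$ when it has at least two coordinates in each of $[0,1]$ and $[1,2]$, and at least four in each of $[0,2]$ and $[1,3]$. These counts cannot tell the vertex $\{2\}$ from the edge $(1,2)$. So the cells of $X_I$ having either one as a factor can be paired off, by exchanging one for the other in the first place where either occurs. The remaining cells use only the edges $(0,1)$ and $(2,3)$, each at most once. They therefore have dimension at most $2=|I|$.

There remain 26 vertices, 110 edges, and 80 squares, so $\chi(X_I)=-4$. This agrees with the one 0-handle, fifteen 1-handles, and ten 2-handles of \cite[\S3.4]{k}.

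\section{Combinatorics}\label{S:Comb}

\subsection{Collapsing $X_I$}

The pairing from the example works in general.

\begin{lemma}\label{L:Collapse}
Each $X_I$ collapses to a subcomplex of dimension at most $|I|$. Moreover, $\chi(X_0)=1-n$.
\end{lemma}

\begin{proof}
For $c\notin I$, call the factors $\{c\}$ and $(c-1,c)$ {\it twins} of each other. Any arc $[i,i+s]$ with $i\in I$ contains both twins or misses both, because its initial point is not $c$. By Observation \ref{O:Count}, replacing a factor by its twin therefore takes cells of $X_I$ to cells of $X_I$. Pair off cells of $X_I$ by the following rule: {\it find the first factor that has a twin, and replace it by its twin}. Write each pair as $(\sigma,\tau)$, where $\sigma$ is a facet of $\tau$.

The only edges that can be factors of an unpaired cell of $X_I$ are the edges $(i-1,i)$ with $i\in I$. Each occurs at most once, by the case $s=k-1$ of Observation \ref{O:Count}. Thus {\it every cell of $X_I$ of dimension greater than $|I|$ is paired}. When $I=\{0\}$, the unpaired cells are the origin and the $n$ permutations of $\{0\}^{n-1}\times(k-1,k)$, so $\chi(X_0)=1-n$.

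To order the pairs, let $d(c)$ be the least $d\geq0$ with $c-d\in I$. Give the vertex $\{c\}$ weight $d(c)$, give the edge $(c,c+1)$ weight $d(c)+1$, and give a cell the sum of the weights of its factors. Twins have equal weight, and hence so do paired cells. An edge is strictly heavier than any endpoint which is not its twin.

Remove the pairs $(\sigma,\tau)$ with $\dim\tau>|I|$ in order of decreasing dimension, and within each dimension in order of decreasing weight, breaking ties arbitrarily. We claim that each removal is an elementary collapse. When we reach $(\sigma,\tau)$, all cells of dimension greater than $\dim\tau$ are gone. Let $\tau'\neq\tau$ be a cell of $X_I$ with $\sigma$ as a facet. It is paired, since $\dim\tau'=\dim\tau>|I|$, and it arises from $\sigma$ by replacing a vertex factor with an adjacent edge.
\begin{itemize}
\item If that vertex and edge are not twins, then $\tau'$ is heavier than $\sigma$ and $\tau$, so its pair has been removed.
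\item If they are twins, then since $\tau'\neq\tau$, the replaced factor is not the first factor of $\sigma$ that has a twin. So the first such factor of $\tau'$ is still a vertex. Hence $\tau'$ is paired with a cell of higher dimension, and again its pair has been removed.
\end{itemize}
Thus $\sigma$ is a free face of $\tau$, as claimed. At the end, no cell of dimension greater than $|I|$ is left.
\end{proof}

\subsection{The pieces cover $T^n$}\label{S:Levels}

For $i\in\Z_k$ and $t\in\Z+\frac12$, let $w_i(t)$ be the largest integer below $t$ that is congruent to $i$ modulo $k$. Extend $w_i$ to $\R$ by linear interpolation. Then, for $c\in\Z$,
\begin{equation}\label{E:Slope}
\text{on $\left[c-\tfrac12,c+\tfrac12\right]$, the slope of $w_i$ is $k$ if $c\equiv i \pmod k$, and is $0$ otherwise.}
\end{equation}

\begin{notation}\label{N:f}
For $\x\in\R^n$, put
\[
f_i(\x)=\sum_{j=1}^n w_i(x_j)\qquad\text{and}\qquad M(\x)=\Big\{i\in\Z_k:~f_i(\x)=\max_{r\in\Z_k}f_r(\x)\Big\}.
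\]
\end{notation}

If no coordinate of $\x$ is at distance less than $\frac12$ from $i+k\Z$, then every $w_i(x_j)$ lies in $i+k\Z$. Since $n\equiv-1\pmod k$, we then have
\begin{equation}\label{E:Residue}
f_i(\x)\in-i+k\Z.
\end{equation}

\begin{lemma}\label{L:Cover}
The $n$-cell with center $\p\in(\Z+\frac12)^n$ lies in $\wX_i$ if and only if $i\in M(\p)$, and this holds for exactly one $i$. In particular, the $X_i$ cover $T^n$ and have disjoint interiors.
\end{lemma}

\begin{proof}
The numbers $f_i(\p)$ are distinct by (\ref{E:Residue}), so $|M(\p)|=1$. Because $w_{i+1}(t+1)=w_i(t)+1$ and $w_i(t+k)=w_i(t)+k$, it suffices to prove the equivalence for $i=0$ and $\p\in(0,k)^n$. For $s=1,\dots,k-1$, let $N_s$ be the number of coordinates of $\p$ in $[0,s]$. Then $f_0(\p)=0$ and
\[
f_s(\p)=(s-k)N_s+s(n-N_s)=k(2s-N_s)-s.
\]
As $0<s<k$, we have $f_s(\p)\leq f_0(\p)$ exactly when $N_s\geq2s$. Now apply Observation \ref{O:Count}.
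\end{proof}

\section{Topology}\label{S:Top}

In this section we move each $\wX_i$ onto the region
\[
Y_i=\{\x\in\R^n:~i\in M(\x)\},
\]
and then use differences of the $f_i$ as local coordinates.

\subsection{Straightening the pieces}

\begin{notation}\label{N:Dual}
For a cell $\sigma$ of $\R^n$, let $I(\sigma)=\{i:\sigma\subset\wX_i\}$. The {\bf dual cube} $\sigma^*$ is obtained from $\sigma$ by replacing each factor $\{c\}$ with $[c-\frac12,c+\frac12]$ and each factor $(c-1,c)$ with $\{c-\frac12\}$.
\end{notation}

Each $f_i$ is affine on $\sigma^*$. The vertices of $\sigma^*$ are the centers of the $n$-cells whose closures contain $\sigma$, so Lemma \ref{L:Cover} gives
\begin{equation}\label{E:Vertices}
I(\sigma)=\bigcup_{\p\text{ a vertex of }\sigma^*}M(\p).
\end{equation}

\begin{lemma}\label{L:Point}
The relative interior of each $\sigma^*$ contains a point $\q_\sigma$ with $M(\q_\sigma)=I(\sigma)$.
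\end{lemma}

\begin{proof}
Write $f_i(\sigma^*)=[a_i,b_i]$. The endpoints are attained at vertices, so $a_i,b_i\in-i+k\Z$. By (\ref{E:Slope}), the restrictions of the $f_i$ to $\sigma^*$ depend on pairwise disjoint sets of coordinates, so their values can be prescribed independently. Specifically, any choice of endpoints of the intervals $[a_i,b_i]$ is realized at a vertex of $\sigma^*$, and any choice of relative interior points is realized in the relative interior of $\sigma^*$.\footnote{A single point is its own relative interior.}

Let $a_r$ be the largest of the $a_i$. By (\ref{E:Vertices}) and this independence, $i\in I(\sigma)$ if and only if $b_i\geq a_r$. For $i\in I(\sigma)\setminus\{r\}$, the integers $a_i$ and $b_i$ are not congruent to $a_r$ modulo $k$, so $a_i<a_r$ and $a_r+1\leq b_i$. Put $t=a_r$ if $a_r=b_r$, and $t=a_r+\frac12$ otherwise. Then $t$ lies in the relative interior of $[a_i,b_i]$ for all $i\in I(\sigma)$, and $t>b_i$ for all other $i$. Choose $\q_\sigma$ in the relative interior of $\sigma^*$ with $f_i(\q_\sigma)=t$ for all $i\in I(\sigma)$.
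\end{proof}

\begin{lemma}\label{L:Straighten}
There is a PL homeomorphism $\Phi:\R^n\to\R^n$ with $\Phi(\wX_i)=Y_i$ for all $i$.
\end{lemma}

\begin{proof}
The cell $\sigma$ and the cube $\sigma^*$ have the same center, and $\sigma\mapsto\sigma^*$ reverses the face relation. So the grid of cells and the grid of dual cubes have the same barycentric subdivision. Starring each dual cube at $\q_\sigma$ instead of its center gives another derived subdivision of the dual grid \cite[Chapter 2]{rs}. Let $\Phi$ be the simplicial isomorphism between the two subdivisions which sends the center of each $\sigma$ to $\q_\sigma$.

Any $\x\in\R^n$ is a convex combination, with coefficients $\lambda_0,\dots,\lambda_m>0$, of the centers of a chain of faces $\sigma_0<\dots<\sigma_m$. Then $\x\in\sigma_m$, so $\x\in\wX_i$ if and only if $i\in I(\sigma_m)$. All the points $\q_{\sigma_\ell}$ lie in $\sigma_0^*$, where $f_i$ is affine, so
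\[
f_i(\Phi(\x))=\sum_{\ell=0}^m\lambda_\ell\, f_i(\q_{\sigma_\ell})\leq\sum_{\ell=0}^m\lambda_\ell\max_{r\in\Z_k}f_r(\q_{\sigma_\ell}).
\]
The right side does not depend on $i$. By Lemma \ref{L:Point}, equality holds exactly when $i$ lies in $\bigcap_\ell I(\sigma_\ell)=I(\sigma_m)$, which is nonempty. Hence $M(\Phi(\x))=I(\sigma_m)$.
\end{proof}

\subsection{Local coordinates}

\begin{lemma}\label{L:Manifold}
Each $X_I$ is a submanifold of $T^n$ of dimension $n+1-|I|$, with boundary $\bigcup_{i\notin I}X_{I\cup\{i\}}$.
\end{lemma}

\begin{proof}
The statement is local, so by Lemma \ref{L:Straighten} it suffices to prove it for $Y_I\subset\R^n$. Let $\y\in Y_I$ and $J=M(\y)\supset I$. The values $f_i(\y)$, $i\in J$, are all equal, so at most one of them satisfies (\ref{E:Residue}). Hence there is an $r\in J$ such that, for each $i\in J\setminus\{r\}$, we can select a coordinate $y_{j(i)}$ at distance less than $\frac12$ from $i+k\Z$. The indices $j(i)$ are distinct. By (\ref{E:Slope}), near $\y$ the coordinate $x_{j(i)}$ affects only $f_i$, and
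\[
f_i-f_r=k\,x_{j(i)}+(\text{a PL function of the unselected coordinates}).
\]
We can solve for $x_{j(i)}$. So the functions $f_i-f_r$, $i\in J\setminus\{r\}$, together with the $n+1-|J|$ unselected coordinates, form a PL chart about $\y$.

Fix $s\in I$. By an invertible linear change, we may replace the functions $f_i-f_r$ with the functions $v_i=f_s-f_i$, $i\in J\setminus\{s\}$, which vanish at $\y$. Near $\y$, no $f_i$ with $i\notin J$ is largest, so $Y_I$ is given there by
\[
v_i=0\quad(i\in I\setminus\{s\}),\qquad v_i\geq0\quad(i\in J\setminus I).
\]
Thus $Y_I$ is locally $[0,\infty)^{|J|-|I|}\times\R^{n+1-|J|}$. This is a PL manifold of dimension $n+1-|I|$, and $\y$ lies on its boundary exactly when $J\neq I$.
\end{proof}

\subsection{Proof of the main result}\label{S:Proof}

\begin{theorem}[Kindred \cite{k}]\label{T:Main}
Let $n=2k-1$. The sets $X_i$ of \textup{(\ref{E:X})} form an efficient multisection of $T^n$. Each piece is invariant under $S_n$, and translation by $(1,\dots,1)$ permutes the pieces cyclically.
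\end{theorem}

\begin{proof}
The symmetries are visible in (\ref{E:X}). If $k=1$, then $X_0=T^1=S^1\times D^0$ and there is nothing more to check, so let $k\geq2$.

The piece $X_0$ is connected, being a union of boxes that contain the origin, and so are its translates. The pieces cover $T^n$ and have disjoint interiors by Lemma \ref{L:Cover}. Lemmas \ref{L:Manifold} and \ref{L:Collapse} are hypotheses (1) and (2) of Proposition \ref{P:Criterion}, so the pieces form a multisection. By Lemma \ref{L:Collapse}, each piece has genus $1-\chi(X_0)=n$, which is the rank of $\pi_1(T^n)=\Z^n$.
\end{proof}

\end{document}
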